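\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumitem}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Msa}{\mathcal{M}_{\mathrm{sa}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\arabic*)}}

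\title[Uniformly dense domains]{Uniformly dense domains of\\ noncommutative rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r$ be a noncommutative rational function with a realization of size $d$. It is shown that every tuple of self-adjoint contractions of size $n>d^2$ lies within $\ve$, in operator norm, of a self-adjoint tuple at which $\|r\|\le C\ve^{-d}$. The constant $C$ does not depend on $n$, and the exponent is optimal. The same holds in every $\mathrm{II}_1$ factor, where $r$ is therefore a bounded operator on a dense open set of tuples. The proof combines a plank theorem and a \L ojasiewicz inequality for linear pencils, both independent of the matrix size. The second main result is a dimension-free pseudospectral shattering theorem for every nonconstant $r$, in which only the arguments of $r$ are perturbed.
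\end{abstract}

\maketitle

\section{Introduction}

Let $x=(x_1,\dots,x_g)$ be freely noncommuting variables. The free algebra $\C\langle x\rangle$ has a universal skew field of fractions $\cD$, the field of \emph{noncommutative rational functions} \cite{Ami,Coh}. In systems theory, free analysis and free probability these functions are evaluated on matrices of all sizes and on operators \cite{KVV,HMS}. The useful estimates are then those that do not depend on the size. Every $r\in\cD$ has a \emph{realization}
\begin{equation}\label{e:real}
r=\cc^*L^{-1}\bb,\qquad L=A_0+\sum_{j=1}^gA_jx_j,
\end{equation}
with $\bb,\cc\in\C^d$ and $A_j\in M_d(\C)$. The singularities of $r$ lie on the \emph{free locus} of the pencil $L$, the set of tuples $X$ for which $L(X)$ is singular \cite{KV,Vol1}.

Klep, Pascoe and Vol\v{c}i\v{c} \cite{KPV} determined the functions that have no self-adjoint singularities, and those that are bounded near all self-adjoint tuples. Both classes are described by elliptic pencils. Their solution of Hilbert's 17th problem for the first class was extended to all of $\cD$ in \cite{Vol2}. A typical function does have singularities, and this paper addresses the complementary question: how far must one move a tuple to reach a point where $r$ is under control? On $n\times n$ matrices the free locus is a hypersurface, so some small perturbation leaves it. But the degree of this hypersurface grows with $n$, and the perturbations considered so far give bounds that deteriorate with $n$.

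Random perturbations have been studied most. The least singular value of a pencil in Gaussian matrices is bounded below by a negative power of $n$; see Cook, Guionnet and Husson \cite{CGH}, Han \cite{Han}, and Collins, Kitagawa, Miyagawa, Yuan and Zhong \cite{CKMYZ}. Such a loss is unavoidable for random matrices, since the inverse of a normalized GUE matrix has norm of order $n$. The counterpart in $\mathrm{II}_1$ factors is the theorem of Linnell \cite{Lin} and of Mai, Speicher and Yin \cite{MSY}: at sufficiently free tuples every rational function has a value, but in general only as an unbounded operator. We show that a well chosen perturbation removes both the dependence on $n$ and the unboundedness.

\subsection{Main results and reader's guide}

Matrices and operators are treated together. A \emph{finite factor} $\cM$ is either $M_n(\C)$, which has \emph{size} $n$, or a $\mathrm{II}_1$ factor, which has infinite size. For $X\in\cM^g$ put $\|X\|=\max_j\|X_j\|$, and let $B(X,\rho)\subset\cM^g$ be the open ball of radius $\rho$ about $X$. A pencil is \emph{full} if it is invertible at some tuple of matrices. Sections \ref{s:plank} and \ref{s:loj} contain our results on pencils.

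\begin{thmA}\label{t:A}
Let $L$ be a full pencil of size $d$, let $\cM$ be a finite factor of size greater than $d^2$, and let $X\in\cM^g$.
\begin{enumerate}
\item For every $\ve>0$ there is a self-adjoint tuple $W$ with $\|W\|\le\ve$ such that $L$ is invertible on $B\bigl(X+W,\ \ve/(10^4gd^4)\bigr)$.
\item If $\|X\|\le R$, $\rho\le1$ and $L$ is invertible on $B(X,\rho)$, then $\|L(X)^{-1}\|\le C\rho^{-d}$, where $C$ depends only on $L$ and $R$.
\end{enumerate}
\end{thmA}

See Theorems \ref{t:plank} and \ref{t:loj}. Part (1) is a plank theorem. For a commutative polynomial, a point of maximal modulus is far from the zero set. This idea is due to Ortega-Moreno \cite{OM} and Zhao \cite{Zha}, and was developed by Glazyrin, Karasev and Polyanskii \cite{GKP}. Applied directly to $\det L$, it gives a radius that decays with $n$. We also maximize a determinant, but test the maximum only against perturbations of small rank. Part (2) is a \L ojasiewicz inequality. Boundedness of rational functions on operator balls is studied in \cite{SS}; here the center is arbitrary and the estimate is uniform. The proof is a quantitative form of the Wong sequence argument for noncommutative rank \cite{IQS}. A related dimension count for irreducible pencils is used in \cite{Han}.

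In Section \ref{s:dom} we pass to rational functions and obtain the principal result (Theorem \ref{t:main}).

\begin{thmA}\label{t:B}
Let $r\in\cD$ have a realization of size $d$, and let $R\ge1$. There is a constant $C$ with the following property. For every finite factor $\cM$ of size greater than $d^2$, every $X\in\cM^g$ with $\|X\|\le R$ and every $0<\ve\le1$, there is a self-adjoint tuple $W$ with $\|W\|\le\ve$ such that $r$ is defined at $X+W$ and
$$\|r(X+W)\|\le C\ve^{-d}.$$
In particular, $r$ is a bounded operator on a norm dense open set of self-adjoint tuples in every $\mathrm{II}_1$ factor.
\end{thmA}

No approximation of $\cM$ by matrices is assumed. The exponent is already attained by $x_1^{-d}$ on scalars, so matrices of arbitrary size are no worse than numbers in this respect.

Theorem \ref{t:B} removes any finite set from the spectrum of a nonconstant function. In Section \ref{s:spec} we remove whole curves (Theorem \ref{t:shatter}).

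\begin{thmA}\label{t:C}
Let $r\in\cD$ be nonconstant, let $K\subset\C$ be a finite union of rectifiable curves, and let $R\ge1$. There are $n_0,N,C$ with the following property. For every finite factor $\cM$ of size at least $n_0$, every $X\in\cM^g$ with $\|X\|\le R$ and every $0<\ve\le1$, there is $X'\in\cM^g$ with $\|X'-X\|\le\ve$ such that $r$ is defined at $X'$ and
$$\|(\lambda-r(X'))^{-1}\|\le C\ve^{-N}\qquad\text{for all }\lambda\in K.$$
\end{thmA}

When $K$ is a grid, this is pseudospectral shattering. It was introduced by Banks, Garza-Vargas, Kulkarni and Srivastava \cite{BGKS} for a single matrix, with bounds polynomial in $n$; see \cite{Col} for a deterministic version. In that setting the matrix itself may be perturbed freely. The difficulty in Theorem \ref{t:C} is that only the arguments of $r$ may move. It is resolved by an identity in $\cD$, which Theorem \ref{t:B} turns into a norm estimate.

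Section \ref{s:exa} gives applications to free semialgebraic sets and to generic tuples in $\mathrm{II}_1$ factors, followed by examples showing the limits of the results.

\section{Avoiding free loci}\label{s:plank}

The goal of this section is to find large balls on which a pencil has trivial kernel (Theorem \ref{t:plank}).

\subsection{Basic notation}

Let $\cM$ be a finite factor with normalized trace $\tau$ and self-adjoint part $\Msa$. Put $\|T\|_2^2=\tau(T^*T)$. On square matrices over $\cM$ let $\Tr T=\sum_a\tau(T_{aa})$. The \textbf{rank} $\rk T$ of a matrix over $\cM$ is the trace of its range projection. Rank is subadditive and $\rk T=\rk T^*$. If $T$ has $d$ columns, then its kernel projection has trace $d-\rk T$. A square matrix over $\cM$ that is bounded below is invertible.

We use comparison of projections in the following form. If $P\in M_d(\cM)$ and $q\in\cM$ are projections with $\Tr P\ge\tau(q)$, then there is a column $w\in\cM^d$ with $w^*w=q$ and $Pw=w$. Here $d$-element columns carry the operator norm. A reader interested only in matrices may take every $q$ below to have rank one, so that $w$ is a unit vector.

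\subsubsection{Linear pencils}
For a pencil $L$ as in \eqref{e:real} and $X\in\cM^g$ write
$$L(X)=A_0\otimes1+\Lambda(X),\qquad \Lambda(X)=\sum_{j=1}^gA_j\otimes X_j.$$
By \cite{Coh,FR}, $L$ is full if and only if it is invertible over $\cD$, and also if and only if
\begin{equation}\label{e:hall}
\dim(A_0V+\dots+A_gV)\ge\dim V\qquad\text{for every subspace }V\subseteq\C^d.
\end{equation}
By \cite{DM}, a full pencil of size $d$ is invertible on a Zariski dense open subset of $M_n(\C)^g$ for every $n\ge d$. A $\mathrm{II}_1$ factor contains $M_d(\C)$ unitally. Hence finitely many full pencils of size $d$ have a common point of invertibility in every finite factor of size at least $d$.

\subsection{Determinants}

For $T\in M_d(\cM)$ the logarithm of the Fuglede--Kadison determinant is
$$\ell(T)=\inf_{\eta>0}\tfrac12\Tr\log(T^*T+\eta)\in[-\infty,\infty).$$
If $\cM=M_n(\C)$, then $\ell(T)=\frac1n\log|\det T|$. As an infimum of continuous functions, $\ell$ is upper semicontinuous for $\|\cdot\|_2$ on norm bounded sets. We count the constant $-\infty$ as subharmonic.

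\begin{lem}\label{l:det}
Let $T,S\in M_d(\cM)$. Then $f(z)=\ell(T+zS)$ is subharmonic on $\C$, and
\begin{enumerate}
\item $f(z)\le(\rk S)\log|z|+O(1)$ as $z\to\infty$;
\item $f(z)\le(d-\rk T)\log|z|+O(1)$ as $z\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Subharmonicity is Brown's theorem \cite[Section 3]{Bro}. In terms of the generalized singular values $\mu_t$ of \cite{FK} we have $f(z)=\int_0^d\log\mu_t(T+zS)\,dt$. The bound $\mu_t(T+zS)\le\|T\|+|z|\|S\|$ holds for all $t$. It improves to $\|T\|$ for $t\ge\rk S$, and to $|z|\|S\|$ for $t\ge\rk T$.
\end{proof}

The next lemma consists of the Bernstein--Walsh and Jensen inequalities \cite{Ran}.

\begin{lem}\label{l:pot}
Let $f$ be subharmonic on $\C$.
\begin{enumerate}
\item If $f(z)\le N\log|z|+O(1)$ at infinity and $f\le h$ on $[-\beta,\beta]$, then $f(z)\le h+N\arsinh(|z|/\beta)$ for all $z\in\C$.
\item If $f(z)\le k\log|z-1|+O(1)$ near $1$ and $\varrho>1$, then the mean of $f$ over $|z|=\varrho$ is at least $f(0)+k\log\varrho$.
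\end{enumerate}
\end{lem}

\begin{proof}
For (1), compare $f$ with the Green function of the complement of $[-\beta,\beta]$, which is at most $\arsinh(|z|/\beta)$. For (2), note that $f(z)-k\log|z-1|$ extends to a subharmonic function on $\C$.
\end{proof}

\subsection{Extremal points}

For matrices, the point in the next lemma is a maximizer of a weighted determinant. In a $\mathrm{II}_1$ factor a maximizer need not exist, and we use Ekeland's principle in the rank metric.

\begin{lem}\label{l:ext}
Let $L$ be a pencil of size $D$ that is invertible at some point of $\cM^g$. Let $X\in\cM^g$, $\ve>0$, $0<\gamma\le1$, and put $u(W)=\ell(L(X+\ve W))$. Let $\cS$ be either $\Msa^g$ or $\cM^g$. Then there is $W\in\cS$ with $\|W\|\le\frac12$ and $u(W)>-\infty$ such that
\begin{equation}\label{e:ext}
u(W+Z)-u(W)\le16D\sum_j\bigl(\|W_j+Z_j\|_2^2-\|W_j\|_2^2\bigr)+\gamma\sum_j\rk Z_j
\end{equation}
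for all $Z\in\cS$ with $\|W+Z\|\le1$.
\end{lem}

\begin{proof}
Give the closed unit ball $\mathcal B$ of $\cS$ the metric $\sum_j\rk(W_j-W_j')$. Since $\|T\|_2^2\le\|T\|^2\rk T$, a Cauchy sequence converges in $\|\cdot\|_2$ to a point of $\mathcal B$. Rank is lower semicontinuous for this convergence, so the sequence also converges in the metric. Thus $\mathcal B$ is complete, and
$$J(W)=u(W)-16D\sum_j\|W_j\|_2^2$$
is upper semicontinuous and bounded above on $\mathcal B$.

Choose self-adjoint tuples $H,H'$ with $u(H+iH')>-\infty$. If $u(aH+bH')$ were $-\infty$ for all small real $a,b$, then Lemmas \ref{l:det} and \ref{l:pot}(1), applied in each variable, would make it $-\infty$ on $\C^2$. Hence $J\not\equiv-\infty$. Ekeland's variational principle \cite{Eke} now gives $W\in\mathcal B$ such that $J(W)$ is finite and $J(W')\le J(W)+\gamma\operatorname{dist}(W,W')$ for all $W'\in\mathcal B$. This is \eqref{e:ext}.

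Suppose that $\|W_j\|>\frac12$ for some $j$, and let $p\ne0$ be the spectral projection of $|W_j|$ for $(\frac12,1]$. Let $W(t)$ be obtained from $W$ by replacing $W_j$ with $W_j(1-p)+tW_jp$. For real $|t|\le\frac12$ we have $W(t)\in\mathcal B$ and
$$\|W_j(t)\|_2^2\le\|W_j\|_2^2-\tfrac3{16}\tau(p).$$
So $u(W(t))-u(W)\le(1-3D)\tau(p)$ by \eqref{e:ext}. Since $\rk(A_j\otimes W_jp)\le D\tau(p)$, Lemmas \ref{l:det}(1) and \ref{l:pot}(1) give
$$0=u(W(1))-u(W)\le(1-3D+D\arsinh2)\,\tau(p).$$
This is impossible because $\arsinh2<\frac32$.
\end{proof}

\subsection{A plank theorem for pencils}

Part (2) of the following theorem has the square root dependence familiar from Ball's complex plank theorem \cite{Bal}. It will be needed in Section \ref{s:spec}.

\begin{thm}\label{t:plank}
Let $\cM$ have size at least $d$, and let $X\in\cM^g$ and $\ve>0$.
\begin{enumerate}
\item If $L$ is a full pencil of size $d$, then there is $W\in\Msa^g$ with $\|W\|\le\ve/2$ such that $\ker L(Y)=0$ for all $Y\in B\bigl(X+W,\ \ve/(10^4gd^4)\bigr)$.
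\item If $L_1,\dots,L_m$ are full pencils of size $d$, then there is $W\in\cM^g$ with $\|W\|\le\ve/2$ such that $\ker L_i(Y)=0$ for all $i$ and all $Y\in B\bigl(X+W,\ \ve/(30d\sqrt{gm})\bigr)$.
\end{enumerate}
\end{thm}

\begin{proof}
In (1) let $m=1$, $L_1=L$, $\cS=\Msa^g$ and $\rho=1/(10^4gd^4)$. In (2) let $L=L_1\oplus\dots\oplus L_m$, $\cS=\cM^g$ and $\rho=1/(30d\sqrt{gm})$. Take $W$ from Lemma \ref{l:ext} with $D=md$ and $\gamma=1/(2gd)$. We show that $\ve W$ has the required property.

Suppose that $L_i(X+\ve(W+\Delta))$ has a nonzero kernel for some $i$ and some $\Delta\in\cM^g$ with $\|\Delta\|<\rho$. Choose a column $w\in\cM^d$ in this kernel such that $w^*w$ is a projection of trace $k>0$. Let $p$ be the join of the range projections of the entries of $w$, so that $\tau(p)\le dk$. Replacing $\Delta_j$ by $\Delta_jp$ keeps $w$ in the kernel. We may therefore assume that
$$\Delta_j=\Delta_jp,\qquad \rk\Delta_j\le dk.$$
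By Lemmas \ref{l:det}(2) and \ref{l:pot}(2), for every $\varrho>1$,
\begin{equation}\label{e:jensen}
\frac1{2\pi}\int_0^{2\pi}\bigl(u(W+\varrho e^{i\theta}\Delta)-u(W)\bigr)\,d\theta\ \ge\ k\log\varrho.
\end{equation}

(2) Take $\varrho=7$, so that $\varrho\rho<\frac12$. Average \eqref{e:ext} over $Z=7e^{i\theta}\Delta$. The terms linear in $Z$ cancel, and the left side of \eqref{e:jensen} is at most
$$16md\cdot49\cdot g\rho^2dk+\tfrac12k=\bigl(\tfrac{784}{900}+\tfrac12\bigr)k<k\log7,$$
a contradiction.

(1) Write $\Delta=H+iH'$ with $H,H'$ self-adjoint, and let $\beta=100d^2$. For real $|a|,|b|\le\beta$ the tuple $Z=aH+bH'$ satisfies $\|Z\|\le\sigma:=1/(50gd^2)$ and $\rk Z_j\le2dk$. Consequently
$$\|W_j+Z_j\|_2^2-\|W_j\|_2^2\le(\sigma+\sigma^2)\rk Z_j\le3\sigma dk,$$
and \eqref{e:ext} gives
$$u(W+aH+bH')-u(W)\le48gd^2\sigma k+k\le2k.$$
Since $\Lambda(\Delta)=\Lambda(\Delta)(I\otimes p)$ and $\Lambda(\Delta^*)=(I\otimes p)\Lambda(\Delta^*)$, both $\Lambda(H)$ and $\Lambda(H')$ have rank at most $2d^2k$. Apply Lemmas \ref{l:det}(1) and \ref{l:pot}(1) first in $a$ and then in $b$. For $a=z$, $b=iz$ and $|z|=25$ we obtain
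$$u(W+z\Delta)-u(W)\le2k+2\cdot2d^2k\cdot\frac{25}{100d^2}=3k.$$
As $\log25>3$, this contradicts \eqref{e:jensen}.
\end{proof}

\section{Inverses of full pencils}\label{s:loj}

We now show that an approximate kernel of $L(X)$ becomes a true kernel after a small perturbation of $X$. This bounds $L^{-1}$ on the balls found above (Theorem \ref{t:loj}).

\subsection{Scalar columns}

\begin{defn}
Let $q\in\cM$ be a nonzero projection. A column $w\in\cM^d$ is \textbf{scalar over} $q$ if $w=(S\otimes1)v$, where $S\in M_d(\C)$ and the entries of $v\in\cM^d$ satisfy $v_a^*v_b=\delta_{ab}q$. Its \textbf{Gram matrix} is $\Gamma=SS^*$, so that $w_b^*w_a=\Gamma_{ab}q$.
\end{defn}

\begin{lem}\label{l:scalar}
Let $q$ be a projection with $0<d\tau(q)\le1$, let $w=wq\in\cM^d$, and let $\eta>0$. There are a nonzero projection $q'\le q$ and a column $\tilde w$, scalar over $q'$, such that $\|\tilde w-wq'\|\le\eta$. Its Gram matrix is $\Gamma_{ab}=\phi(w_b^*w_a)$, where $\phi(T)=\tau(q'Tq')/\tau(q')$.
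\end{lem}

\begin{proof}
List the real and imaginary parts of the elements $w_b^*w_a\in q\cM q$. Starting from $q$, compress each of them in turn to the current projection, and pass to a nonzero spectral projection of this compression for a short interval. This produces $q'$ such that every $q'w_b^*w_aq'$ is as close to $\Gamma_{ab}q'$ as we wish.

Thus the row $\mathbf w=(w_1q',\dots,w_dq')$ has $|\mathbf w|$ close to $(\Gamma^{\mathsf T})^{1/2}\otimes q'$. Since $d\tau(q')\le1$, the partial isometry in its polar decomposition extends to a row $\mathbf v$ with $\mathbf v^*\mathbf v=I\otimes q'$ and $\mathbf w=\mathbf v|\mathbf w|$. Let $v$ be the column with the entries of $\mathbf v$, and put $\tilde w=(\Gamma^{1/2}\otimes1)v$.
\end{proof}

\subsection{Irreducible pencils}

A full pencil is \textbf{irreducible} if the inequality \eqref{e:hall} is strict whenever $0<\dim V<d$. We write $s_1\ge s_2\ge\cdots$ for the singular values of a complex matrix.

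\begin{lem}\label{l:step}
Let $L$ be irreducible of size $d\ge2$, and let $R\ge1$. There is $\kappa>0$, depending only on $L$ and $R$, with the following property. Let $w=(S\otimes1)v$ be scalar over $q$, let $1\le k<d$, and put
$$F=\begin{pmatrix}A_1S&\cdots&A_gS\end{pmatrix},\qquad p=\sum_av_av_a^*.$$
\begin{enumerate}
\item If $\|Y\|\le R+1$, then $s_{k+1}(F)\ge\kappa s_k(S)-\|L(Y)w\|$.
\item Suppose that $s_{k+1}(F)>0$, and let $U\subseteq\C^d$ be spanned by the first $k+1$ left singular vectors of $F$. If $y\in\cM^d$ satisfies $y=yq=(P_U\otimes1)y$, then there is $\Delta\in\cM^g$ with
$$\Lambda(\Delta)w=y,\qquad \Delta_j=\Delta_jp,\qquad \|\Delta\|\le\sqrt d\,\|y\|/s_{k+1}(F).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $V,E\subset\C^d$ have dimensions $k$ and $d-k$. By irreducibility, the spaces $A_jV$ do not all lie in $E^\perp$. Compactness of the Grassmannians gives $\kappa_0>0$ such that, for all $V$ and $E$, some unit vector $\xi\in E$ satisfies $\sum_{j=0}^g\|P_VA_j^*\xi\|^2\ge\kappa_0^2$.

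Let $V$ be spanned by the first $k$ left singular vectors of $S$, and $E$ by the last $d-k$ left singular vectors of $F$. Then $\|F^*\xi\|\le s_{k+1}(F)$ and
$$\kappa_0s_k(S)\le\Bigl(\sum_{j=0}^g\|S^*A_j^*\xi\|^2\Bigr)^{1/2}\le\|S^*A_0^*\xi\|+\|F^*\xi\|.$$
Observe that $\|S^*A_j^*\xi\|=\|(\xi^*A_j\otimes1)w\|$ and
$$(\xi^*A_0\otimes1)w=(\xi^*\otimes1)L(Y)w-\sum_{j\ge1}Y_j(\xi^*A_j\otimes1)w.$$
Hence $\|S^*A_0^*\xi\|\le\|L(Y)w\|+(R+1)\sqrt g\,\|F^*\xi\|$. So we may take $\kappa=\kappa_0/(1+(R+1)\sqrt g)$.

(2) Let $F^\dagger$ be the Moore--Penrose inverse of $F$, and put $z=(F^\dagger\otimes1)y$. Then $\|z\|\le\|y\|/s_{k+1}(F)$. Split $z$ into columns $z_1,\dots,z_g\in\cM^d$ and set $\Delta_j=\sum_az_{j,a}v_a^*$. We have $\|\Delta_j\|\le\sqrt d\,\|z\|$ and $\Delta_jv_a=z_{j,a}$. Therefore $\Lambda(\Delta)w=(F\otimes1)z=y$.
\end{proof}

\begin{prop}\label{p:irr}
Let $L$ be irreducible of size $d$, and let $R\ge1$. There is $c>0$ with the following property. Suppose that $\cM$ has size greater than $d^2$, that $\|X\|\le R$ and $0<\rho\le1$, and that $\ker L(Y)=0$ for all $Y\in B(X,\rho)$. Then $|L(X)|\ge c\rho^{\max\{d-1,1\}}$.
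\end{prop}

\begin{proof}
Let $d=1$. The claim is trivial if $L$ is constant, so assume that $A_j\ne0$ for some $j\ge1$. If $\|L(X)q\|<|A_j|\rho$ for a projection $q\ne0$, then subtracting $A_j^{-1}L(X)q$ from $X_j$ creates a kernel. Thus $c=|A_j|$ works.

Let $d\ge2$. Take $\kappa$ from Lemma \ref{l:step}, and choose $\Xi$ with $\|L(Y)\|\le\Xi$ whenever $\|Y\|\le R+1$. Define
$$c_1=\frac1{\sqrt d},\qquad b_k=\min\Bigl\{c_k,\frac{\kappa c_k}{2d^{3/2}\Xi}\Bigr\},\qquad c_{k+1}=\frac{b_k}{\sqrt d},\qquad c=\frac{\kappa c_{d-1}}{2d^{5/2}},$$
and put $\delta=c\rho^{d-1}$. Suppose that the spectral projection of $|L(X)|$ for $[0,\delta]$ is nonzero. We claim the following for $1\le k\le d-1$.

\medskip
\noindent$(\star_k)$ \emph{There are a tuple $Y$, a projection $q$ with $0<\tau(q)\le1/(d^2+1)$, and a column $w=(S\otimes1)v$ scalar over $q$, such that}
$$\|Y-X\|\le(k-1)\rho/d,\qquad \|L(Y)w\|\le(k+1)\delta,\qquad s_k(S)\ge c_k\rho^{k-1}.$$

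By the assumption on the size of $\cM$, there is a column $w$ such that $w^*w$ is a nonzero projection of trace at most $1/(d^2+1)$ and $\|L(X)w\|\le\delta$. Lemma \ref{l:scalar} replaces it by a scalar column whose Gram matrix has trace $1$. This proves $(\star_1)$ with $Y=X$.

Assume $(\star_k)$, and use the notation of Lemma \ref{l:step}. Since $d\delta\le\frac12\kappa c_k\rho^{k-1}$, part (1) of that lemma gives
\begin{equation}\label{e:F}
s_{k+1}(F)\ge\tfrac12\kappa c_k\rho^{k-1}.
\end{equation}
Suppose that $k\le d-2$, and let $V$ be spanned by the first $k$ left singular vectors of $S$. The three operators
$$(P_{U^\perp}\otimes1)L(Y),\qquad P_V\otimes1,\qquad I\otimes p$$
have ranks at most $d-k-1$, $k$ and $d^2\tau(q)$. Their common kernel therefore has trace at least $1-d^2\tau(q)\ge\tau(q)$, and it contains a column $w'$ with $w'^*w'=q$.

Put $t=b_k\rho^k$. By Lemma \ref{l:step}(2) and \eqref{e:F}, there is $\Delta$ with $\|\Delta\|\le\rho/d$, $\Delta_j=\Delta_jp$ and $\Lambda(\Delta)w=-tL(Y)w'$. Since $(I\otimes p)w'=0$, we have $\Lambda(\Delta)w'=0$. Hence
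$$L(Y+\Delta)(w+tw')=L(Y)w.$$
Apply Lemma \ref{l:scalar} to $w+tw'$ with $\eta=\delta/\Xi$. The entries of $w$ and $w'$ have orthogonal ranges, so the new Gram matrix is $SS^*+t^2\Gamma'$, where $\Gamma'_{ab}=\phi(w_b'^*w_a')$. The matrix $\Gamma'$ is positive semidefinite, has trace $1$, and vanishes on $V$. Thus, for some unit vector $\xi\perp V$,
$$SS^*+t^2\Gamma'\ge s_k(S)^2P_V+\frac{t^2}d\,\xi\xi^*.$$
The $(k+1)$st eigenvalue of the new Gram matrix is then at least $(c_{k+1}\rho^k)^2$. This proves $(\star_{k+1})$ with the tuple $Y+\Delta$.

Finally, for $k=d-1$ we have $U=\C^d$. By Lemma \ref{l:step}(2) and \eqref{e:F}, the equation $\Lambda(\Delta)w=-L(Y)w$ has a solution with
$$\|\Delta\|\le\frac{2d^{3/2}\delta}{\kappa c_{d-1}\rho^{d-2}}=\frac\rho d.$$
Then $Y+\Delta\in B(X,\rho)$ and $L(Y+\Delta)w=0$, contrary to the hypothesis.
\end{proof}

\subsection{A \L ojasiewicz inequality}

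\begin{thm}\label{t:loj}
Let $L$ be a full pencil of size $d$, and let $R\ge1$. There is a constant $C$ with the following property. Suppose that $\cM$ has size greater than $d^2$, that $\|X\|\le R$ and $0<\rho\le1$, and that $\ker L(Y)=0$ for all $Y\in B(X,\rho)$. Then $L(X)$ is invertible and $\|L(X)^{-1}\|\le C\rho^{-d}$.
\end{thm}

\begin{proof}
A subspace with equality in \eqref{e:hall} puts $L$ in block upper triangular form with square diagonal blocks, after multiplication on both sides by constant invertible matrices. The diagonal blocks are again full. By induction we may assume that they are irreducible pencils $L_i$ of sizes $d_i$.

If $\ker L_i(Y)\ne0$, then the leading block submatrix of $L(Y)$ that ends with $L_i(Y)$ has deficient rank, so $\ker L(Y)\ne0$. Proposition \ref{p:irr} therefore applies to each $L_i$ and gives $\|L_i(X)^{-1}\|\le C_i\rho^{-d_i}$. Each block of $L(X)^{-1}$ is a signed sum of products of off-diagonal blocks of $L(X)$ and distinct factors $L_i(X)^{-1}$. Since $\sum_id_i=d$, the bound follows.
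\end{proof}

In particular, a full pencil with trivial kernel throughout an open subset of $\cM^g$ is invertible on that set, provided that $\cM$ has size greater than $d^2$. Theorem \ref{t:A} follows from Theorems \ref{t:plank} and \ref{t:loj}.

\section{Domains of rational functions}\label{s:dom}

In this section the estimates for pencils are transferred to rational functions by means of realizations.

\subsection{Preliminaries}

Let $r\in\cD$ and $X\in\cM^g$. We say that $r$ is \textbf{defined at} $X$, and write $X\in\dom_\cM r$, if $L(X)$ is invertible in $M_d(\cM)$ for some realization \eqref{e:real} of $r$. In this case we put
$$r(X)=(\cc^*\otimes1)L(X)^{-1}(\bb\otimes1)\in\cM.$$
The set $\dom_\cM r$ is open. The following fact is well known \cite{Coh,HMS}, and we include the short proof.

\begin{lem}\label{l:eval}
The value $r(X)$ does not depend on the realization. The functions defined at $X$ form an algebra containing $\C\langle x\rangle$, and evaluation at $X$ is a homomorphism on this algebra.
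\end{lem}

\begin{proof}
Constants and variables have realizations with unipotent pencils. Sums and products are realized by the pencils
$$\begin{pmatrix}L_1&0\\0&L_2\end{pmatrix},\qquad\begin{pmatrix}L_1&-\bb_1\cc_2^*\\0&L_2\end{pmatrix}.$$
It therefore suffices to show that a realization of $0$ has value $0$. If $\cc^*L^{-1}\bb=0$ in $\cD$, then $\left(\begin{smallmatrix}L&\bb\\ \cc^*&0\end{smallmatrix}\right)$ is not full. It violates \eqref{e:hall}, so its value at $X$ has rank at most $d$. On the other hand, this rank equals $d$ plus the rank of the Schur complement $-(\cc^*\otimes1)L(X)^{-1}(\bb\otimes1)$.
\end{proof}

Thus identities in $\cD$ hold at every tuple where their ingredients are defined. Likewise, a rational expression can be evaluated literally at $X$ as soon as the functions given by its subexpressions are defined there.

\subsection{Bounded evaluations}

\begin{thm}\label{t:main}
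Let $r_1,\dots,r_m\in\cD$ have realizations with pencils $L_1,\dots,L_m$ of sizes $d_1,\dots,d_m$. Put $d=\sum_id_i$ and $\theta=1/(2\cdot10^4gd^4)$, and let $R\ge1$. There is a constant $C$ with the following property. If $\cM$ has size greater than $d^2$, $\|X\|\le R$ and $0<\ve\le1$, then there is $W\in\Msa^g$ with $\|W\|\le\ve/2$ such that each $L_i(Y)$ is invertible and
$$\|r_i(Y)\|\le C\ve^{-d_i}\qquad\text{for all }Y\in B(X+W,\theta\ve).$$
\end{thm}

\begin{proof}
Apply Theorem \ref{t:plank}(1) to $L_1\oplus\dots\oplus L_m$. If $Y\in B(X+W,\theta\ve)$, then $\|Y\|\le R+1$ and each $L_i$ has trivial kernel on $B(Y,\theta\ve)$. Now apply Theorem \ref{t:loj} to $L_i$ at $Y$.
\end{proof}

Theorem \ref{t:B} is the case $m=1$.

\section{Spectra of rational functions}\label{s:spec}

In this section we prove the shattering theorem. Theorem \ref{t:plank}(2) lets us avoid $m$ points at distance of order $m^{-1/2}$. To fill the gaps between these points we need a resolvent bound that is \emph{linear} in the inverse of this distance, which Theorem \ref{t:loj} does not provide. We obtain it from the gradient of the determinant.

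Fix a nonconstant $r=\cc^*L^{-1}\bb$ with $L$ of size $d$, and put
$$f_a=(L^{-1}\bb)_a,\qquad h_{j,a}=(\cc^*L^{-1}A_j)_a,\qquad L_\lambda=\begin{pmatrix}L&\bb\\ \cc^*&\lambda\end{pmatrix}\quad(\lambda\in\C).$$
The Schur complement of $L$ in $L_\lambda$ is $\lambda-r\ne0$, so every $L_\lambda$ is full.

\subsection{Recovering the resolvent}

\begin{lem}\label{l:id}
There are an index $j$, an element $y\in\cD$, polynomials $P,Q$ in a central variable with coefficients in $\cD$, and a finite set $\cF\subset\cD$ with the following property. The set $\cF$ contains $r$, $y$, all $f_a$ and $h_{j,a}$, and the coefficients of $P$ and $Q$. Whenever all elements of $\cF$ are defined at $X$ and $G=(\lambda-r(X))^{-1}$ exists, the identity
\begin{equation}\label{e:id}
G=Q(\lambda)\Bigl(\sum_af_aGh_{j,a}\Bigr)y-P(\lambda)
\end{equation}
holds, with all rational functions evaluated at $X$.
\end{lem}

\begin{proof}
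Let $\mathcal C$ be the centralizer of $r$ in $\cD$, which is a skew field. Choose a basis $u_1,\dots,u_l$ of the right $\mathcal C$-span of the $f_a$. Write $f_a=\sum_iu_ic_{ia}$ with $c_{ia}\in\mathcal C$, and put $v_{j,i}=\sum_ac_{ia}h_{j,a}$.

We claim that some $v_{j,i}$ is nonzero. Otherwise $\sum_af_ar^kh_{j,a}=\sum_iu_ir^kv_{j,i}=0$ for all $j$ and $k$. On matrices, the derivative of $\tr r^{k+1}$ in the direction $\Delta$ is
$$-(k+1)\sum_j\tr\Bigl(\sum_af_ar^kh_{j,a}\,\Delta_j\Bigr),$$
and so it vanishes. Hence, for each $n$, the characteristic polynomial of $r(X)$ is constant on the connected set $\{X\in M_n(\C)^g:\det L(X)\ne0\}$. Let $\lambda_0$ be an eigenvalue of one value $r(X_0)$, where $X_0$ has size $n$. Taking direct sums of copies of $X_0$ shows that $\det L_{\lambda_0}$ vanishes identically at every size divisible by $n$. This is impossible because $L_{\lambda_0}$ is full.

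Fix $j$ and renumber the basis so that $v_{j,1}\ne0$. Let the polynomial ring $\cD[t]$ act on $\cD$ by $(\sum_kq_kt^k)\cdot u=\sum_kq_kur^k$. This module is simple, and its endomorphisms are the right multiplications by elements of $\mathcal C$. By the Jacobson density theorem there is $Q=\sum_kq_kt^k$ such that
$$\sum_kq_ku_ir^k=\delta_{i1}\qquad\text{for all }i.$$
Put $y=v_{j,1}^{-1}$ and
$$P(t)=\sum_{k,i}q_ku_i\,(t^{k-1}+t^{k-2}r+\dots+r^{k-1})\,v_{j,i}\,y,$$
where the terms with $k=0$ are omitted. Let $\cF$ consist of the elements listed in the statement together with all $u_i$, $c_{ia}$ and $v_{j,i}$.

At $X$, the resolvent $G$ commutes with each $c_{ia}$. Therefore $\sum_af_aGh_{j,a}=\sum_iu_iGv_{j,i}$. Moreover, $\lambda^kG=r^kG+\lambda^{k-1}+\dots+r^{k-1}$. It follows that
$$Q(\lambda)\Bigl(\sum_iu_iGv_{j,i}\Bigr)y=\sum_{k,i}q_ku_ir^kGv_{j,i}y+P(\lambda)=G+P(\lambda).\qedhere$$
\end{proof}

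\begin{lem}\label{l:grad}
Let $L'=A_0'+\sum_jA_j'x_j$ be a pencil of size $d'$ that is invertible on $B(X,\rho)$. For $j\ge1$ let $E\in\cM$ be the sum of the diagonal entries of $L'(X)^{-1}(A_j'\otimes1)$. Then $\|E\|\le d'/\rho$.
\end{lem}

\begin{proof}
Let $Z\in\cM$ with $\|Z\|<\rho$, and put $T=L'(X)^{-1}(A_j'\otimes Z)$. Since $1+zT$ is invertible for $|z|\le1$, the spectral radius of $T$ is less than $1$. Let $p$ be the range projection of $T$. Then $\Tr T=\Tr(Tp)$ and $(Tp)^k=T^kp$. So $Tp$ also has spectral radius less than $1$, and is therefore similar to a contraction in $pM_{d'}(\cM)p$. Hence
$$|\tau(EZ)|=|\Tr T|\le\Tr p\le d'\rk Z.$$
Write $E=v|E|$, and let $q$ be the spectral projection of $|E|$ for $(\|E\|-\eta,\infty)$, where $0<\eta<\|E\|$. Taking $Z=\rho'qv^*$ with $\rho'<\rho$ gives $\rho'(\|E\|-\eta)\le d'$.
\end{proof}

\subsection{Shattering}

The next theorem contains Theorem \ref{t:C} as the case $s=1$.

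\begin{thm}\label{t:shatter}
Let $K\subset\C$ be compact. Suppose that there are $s<2$ and $C_0$ such that, for every $0<\delta\le1$, every point of $K$ lies within $\delta$ of one of at most $C_0\delta^{-s}$ points of $K$. Then the conclusion of Theorem \ref{t:C} holds for $K$ and every nonconstant $r\in\cD$.
\end{thm}

\begin{proof}
Below, $C_i$ and $N_i$ depend only on $r$, $R$ and $K$, and the size of $\cM$ is assumed to be large in terms of $r$. Apply Theorem \ref{t:main} to the set $\cF$ of Lemma \ref{l:id}, using the pencil $L$ for $r$. We obtain $X_1$ with $\|X_1-X\|\le\ve/2$ such that, on $B(X_1,\theta\ve)$, the pencil $L$ is invertible and all elements of $\cF$ are defined and bounded by $C_1\ve^{-N_1}$.

Let $0<\delta\le1$, and let $\lambda_1,\dots,\lambda_m\in K$ be as in the hypothesis, with $m\le C_0\delta^{-s}$. Apply Theorem \ref{t:plank}(2) to $L_{\lambda_1},\dots,L_{\lambda_m}$ with center $X_1$ and radius $\theta\ve$. Together with Theorem \ref{t:loj}, this gives $X'$ with $\|X'-X_1\|\le\theta\ve/2$ such that every $L_{\lambda_i}$ is invertible on
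$$B(X',\rho)\subset B(X_1,\theta\ve),\qquad \rho=\frac{\theta\ve}{30(d+1)\sqrt{gm}}.$$
In particular, $\|X'-X\|\le\ve$ and $G_i=(\lambda_i-r(X'))^{-1}$ exists.

At $X'$, the upper left block of $L_{\lambda_i}^{-1}$ is $L^{-1}+L^{-1}\bb\,G_i\,\cc^*L^{-1}$. The elements that Lemma \ref{l:grad} associates with $L_{\lambda_i}$ and with $L$ thus differ by $\sum_af_aG_ih_{j,a}$. This sum therefore has norm at most $(2d+1)/\rho$. By \eqref{e:id},
$$\|G_i\|\le C_2\ve^{-N_2}\delta^{-s/2},$$
where $C_2\ge1$ and $N_2\ge0$ do not depend on $\delta$. Choose $\delta$ so that $\delta^{1-s/2}=\ve^{N_2}/(2C_2)$. Then $\|G_i\|\le1/(2\delta)$ for all $i$. Each $\lambda\in K$ is within $\delta$ of some $\lambda_i$, so the Neumann series gives
$$\|(\lambda-r(X'))^{-1}\|\le\delta^{-1}=\bigl(2C_2\ve^{-N_2}\bigr)^{2/(2-s)}.\qedhere$$
\end{proof}

\section{Applications and examples}\label{s:exa}

We give two consequences of the main results, and then test their hypotheses and exponents on examples.

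\subsection{Free semialgebraic sets}

The \textbf{inertia} of a self-adjoint matrix over $\cM$ is the triple of traces of its positive, negative and kernel projections.

\begin{cor}\label{c:inertia}
Let $F$ be a self-adjoint matrix over $\C\langle x\rangle$, and let $R\ge1$. There are $n_0$, $N$ and $c>0$ with the following property. Let $\cM$ have size at least $n_0$, let $X\in\Msa^g$ with $\|X\|\le R$, and let $0<\ve\le1$. Then the ball of radius $\ve$ about $X$ in $\Msa^g$ contains a ball of radius $c\ve$ on which $F$ has constant inertia and no spectrum in $\{t:0<|t|<c\ve^N\}$.
\end{cor}

\begin{proof}
Assume that $F\ne0$, and let $F_{11}$ be a largest square submatrix of $F$ that is invertible over $\cD$. After permuting rows and columns,
$$F=\begin{pmatrix}I\\F_{21}F_{11}^{-1}\end{pmatrix}F_{11}\begin{pmatrix}I&F_{11}^{-1}F_{12}\end{pmatrix}.$$
Apply Theorem \ref{t:main} to the entries of $F_{11}^{-1}$. The factorization holds on the resulting ball by Lemma \ref{l:eval}. The left factor and the adjoint of the right factor are bounded below by $1$. Hence $F(Y)$ is bounded below by $\|F_{11}(Y)^{-1}\|^{-1}$ on the orthogonal complement of its kernel. The three spectral projections are therefore norm continuous on the self-adjoint part of the ball, and their traces are constant.
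\end{proof}

Consider a set defined by a Boolean combination of finitely many conditions $F_i(X)\succ0$ and $F_i(X)\succeq0$. Applying Corollary \ref{c:inertia} to $\bigoplus_iF_i$ shows that each $\ve$-ball contains a $c\ve$-ball lying entirely inside or entirely outside this set. Thus the boundary of a free semialgebraic set is porous, uniformly in the matrix size.

\subsection{Generic tuples}

Let $\cD_0\subset\cD$ be the countable skew field generated by $\Q(i)$ and $x_1,\dots,x_g$. Recall that a unital C$^*$-algebra has \emph{stable rank one} if its invertible elements are dense. It has \emph{real rank zero} if the same is true within its self-adjoint part.

\begin{cor}\label{c:generic}
Let $\cM$ be a $\mathrm{II}_1$ factor.
\begin{enumerate}
\item For all $X$ in a norm dense $G_\delta$ subset of $\Msa^g$, evaluation embeds $\cD_0$ as a dense subring of the unital C$^*$-algebra generated by $X$. This C$^*$-algebra has stable rank one and real rank zero.
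\item For all $X$ in a norm dense $G_\delta$ subset of $\cM^g$, every nonconstant $r\in\cD_0$ is defined at $X$ and $r(X)$ has totally disconnected spectrum.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Theorem \ref{t:B} and the Baire category theorem, all of $\cD_0$ is defined on a dense $G_\delta$ set. At a point of this set, every nonzero element of $\cD_0$ has an invertible value by Lemma \ref{l:eval}. These values lie in the C$^*$-algebra, because it is closed under inversion. Nonzero polynomials over $\Q(i)$ are dense in it, and the self-adjoint ones are dense in its self-adjoint part.

(2) Fix a nonconstant $r\in\cD_0$ and a square with vertices in $\Q(i)$. The set of $X\in\dom_\cM r$ for which the spectrum of $r(X)$ misses the boundary of the square is open. It is dense by Theorem \ref{t:C}. Intersect these countably many sets.
\end{proof}

\subsection{Examples}

\begin{exa}
The function $x_1^{-d}$ is the upper right entry of $(x_1I-J)^{-1}$, where $J$ is the nilpotent Jordan block of size $d$. If $\|W\|\le\ve$ and $W_1$ is invertible, then $\|W_1^{-d}\|\ge\ve^{-d}$. Hence the exponents in Theorems \ref{t:A}(2) and \ref{t:B} cannot be lowered.
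\end{exa}

\begin{exa}
Let $\cM=M_n(\C)$ and $X=0$. Choose $\lambda_1,\dots,\lambda_m$ so that every point of the disc of radius $\ve$ is within $O(\ve/\sqrt m)$ of one of them. If $\|W\|\le\ve$, then a scalar shift of $W_1$ of this order makes one of the pencils $x_1-\lambda_i$ singular. So the dependence on $m$ in Theorem \ref{t:plank}(2) is optimal. Likewise, Theorem \ref{t:shatter} fails for $s=2$: take $r=x_1$, $X=0$ and the closed unit disc for $K$.

Equally spaced real points show in the same way that the radius in Theorem \ref{t:plank}(1) cannot exceed a constant multiple of $\ve/d$. We do not know its optimal dependence on $d$.
\end{exa}

\begin{exa}
Theorem \ref{t:B} does not extend to all operators. Let $X_1+iX_2$ be the unilateral shift, with $X_1,X_2$ self-adjoint. Every nearby operator is Fredholm of index $-1$, so $(x_1+ix_2)^{-1}$ is undefined in a neighborhood of $X$.

A faithful trace is not sufficient either. The reduced C$^*$-algebra of a free group has no nontrivial projections \cite{PV}. A self-adjoint element with spectrum $[-1,1]$ is therefore not a limit of invertible self-adjoint elements of this algebra. The perturbations in Theorem \ref{t:B} must in general be taken from the ambient factor.
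\end{exa}

\end{document}
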